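# What count data alone can reveal about an open wildlife population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counts of unmarked animals confound population size with both detection probability and turnover, and it is disputed whether they can support inference on abundance. We consider one series of counts at one site, with an unknown joint distribution of entry and exit times and an unknown, smoothly varying detection probability. We construct explicit estimators of the population size, the entry and exit distributions and the mean length of stay. For a population of order $n$, $K=o(n^2)$ sampling occasions and entry and exit densities of smoothness $s>0$, we show that the minimax error has exact order
$$\min\Big\{1,\ K^{-1/4}+\big(n^3/K^{4s+2}\big)^{1/(4s+5)}\Big\}.$$
Counts alone therefore allow consistent estimation if and only if $K\gg n^{3/(4s+2)}$. The estimated entry and exit distributions keep their rate under individual heterogeneity in detection. Finally, we show that, for positive densities, no feature of the joint distribution beyond its two margins can be estimated consistently, even from a continuous and error-free census.

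## 1 Introduction

Migrating birds, spawning fish and emerging insects are often monitored simply by counting them through a season. Ecologists would like to know how many animals used the site, when they came and went, and how long they stayed. Two obstacles stand in the way. Animals that are present may be missed, and animals that leave may be replaced by others. The same curve of expected counts can be produced by a few conspicuous residents or by many inconspicuous transients.

Models for count data (CD) have mostly dealt with this through replication or parametric structure. The N-mixture model of Royle (2004) and its open-population version (Dail and Madsen, 2011) pool many sites. Zonneveld (1991), Szerlong and Rundio (2008) and Matechou et al. (2014) use parametric curves for entry and survival. Diana et al. (2018, 2020) replace these curves by a Polya Tree (PT) prior on the joint distribution of entry and exit. However, a proper prior yields a posterior whether or not the data are informative. Barker et al. (2018) and Link et al. (2018) argue that abundance estimates from CD are fragile even in closed populations, and this criticism motivates the joint analysis with capture-recapture data in Diana et al. (2020). These papers do not determine what CD can support once the population is open and parametric assumptions are removed.

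We answer this question for a single site and a single season. Population size, entry and exit distributions and mean length of stay (LOS) can all be estimated consistently, without marks, replicate sites or periods of closure (Theorem 1). Our estimators attain the best possible rate, which gives a necessary and sufficient number of sampling occasions (Theorem 2). The dependence between entry and exit, and with it the LOS distribution, cannot be learned (Theorem 3). To our knowledge, neither a consistent estimator nor a minimax bound was previously available in this model.

The idea that fluctuations in occupancy reveal turnover goes back to Smoluchowski. Goldenshluger (2016) uses it to estimate the arrival rate of a stationary infinite-server queue observed without error, and Huynh et al. (2022) use it to separate birth and death rates. Goldenshluger and Koops (2019) treat nonstationary queues with a known arrival rate. Our estimator adapts pre-averaging (Jacod et al., 2009), which was developed for diffusions observed with noise, where a fourth-root rate also appears (Gloter and Jacod, 2001). Unlike in that setting, the unknown trend is $n^{1/2}$ times larger than the informative fluctuations, and this causes the second term in our rate. For the lower bound we borrow the device of disguising a variance as a random mean (see Wang et al., 2008). We combine it with an exact identity for adding one entry and one exit, which avoids any Gaussian approximation of the counts. Theorem 3 is a relative of the impossibility results for broken samples (Bai and Hsing, 2005).

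Section 2 sets out the model. Section 3 gives the estimators and their accuracy, Section 4 gives the limits on all procedures, and Section 5 concludes. All proofs are in the supplementary material, which follows the references.

## 2 Background

### 2.1 The model for count data

The study period is $[0,1]$, and $N$ individuals use the site during it. Each has an entry time $a\in[0,1]$ and an exit time $d\in(a,1]\cup\{\infty\}$. We set $a=0$ for individuals present at the start and $d=\infty$ for those remaining at the end. The pairs $(a,d)$ are independent with common distribution $G$.

Let $N(t)$ be the number of individuals with $a\le t<d$. On occasions $t_j=j/K$, $j=0,\dots,K$, every individual present is detected independently with probability $p(t_j)$. The data are the counts
$$C_j\mid N(\cdot)\sim\text{Binomial}\{N(t_j),p(t_j)\}.$$
When $N\sim\text{Poisson}(\omega)$ and $p$ is constant, this is the CD likelihood of Diana et al. (2020). We treat $N$ as a fixed unknown, so that our estimators draw no information from an assumed abundance distribution.

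We write
$$F(t)=G(a\le t),\qquad H(t)=G(d\le t),\qquad m=F-H,\qquad \tau=\int_0^1m(t)\,dt.$$
Thus $F$ and $H$ are the entry and exit distribution functions, $m(t)$ is the probability of being present at time $t$, and $\tau$ is the mean LOS within the study period.

### 2.2 Assumptions

Let $\|\cdot\|_\alpha$ be the $L^2$ Sobolev norm of order $\alpha$ on $[0,1]$, with the Slobodeckij seminorm for fractional $\alpha$. For $s\ge0$ and $L\ge2$, let $\Theta$ be the set of $(N,G,p)$ with $n/L\le N\le Ln$ and $1/L\le p\le1$ that satisfy the following.

- **(A1)** $F$ and $H$ are $L$-Lipschitz on $[0,1]$, and $G(u<a<d\le v)\le L(v-u)^{3/2}$ for $0\le u<v\le1$.
- **(A2)** $\|m\|_{s+1}\le L$ and $\|p\|_{s+1}\le L$.
- **(A3)** *Constant case:* $p$ is constant and $\tau\ge1/L$. *Time-dependent case:* $m\ge1/L$ on $[0,1]$.

Our results hold for each of the two versions of (A3). The second part of (A1) prevents a large share of visits from being instantaneous, and is satisfied by bounded joint densities. The condition on $m$ holds, for suitable $L$, when the entry and exit densities have smoothness $s$. Entry and exit may be dependent.

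We write $x\lesssim y$ if $x$ is at most a constant multiple of $y$, with a constant that does not depend on $n$, $K$ or the element of $\Theta$. We write $x\asymp y$ if $x\lesssim y\lesssim x$.

## 3 Estimation from a single series of counts

The mean curve $Npm$ depends on entries minus exits. The path $N(\cdot)$, on the other hand, jumps by one unit at every entry and every exit. Its quadratic variation therefore measures entries plus exits, and has mean $NT(t)$, where
$$T(t)=F(t)+H(t)-F(0),\qquad\text{so that}\qquad 2F(t)=T(t)+m(0)+m(t).\tag{1}$$
Detection errors dominate the fluctuations at the shortest time scale, which reveals $p$. Turnover becomes visible at a longer scale, which reveals $NT$.

### 3.1 The estimators

Fix an integer $R\ge s+1$ and define
$$h=\max\{K^{1/2},(nK)^{2/(4s+5)}\},\qquad r=\min\Big[1,\ \max\Big\{K^{-1/4},\Big(\frac{n^3}{K^{4s+2}}\Big)^{1/(4s+5)}\Big\}\Big].\tag{2}$$
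Note that $r=\min(1,h^{3/2}/K)$.

*Detection.* Divide $[0,1]$ into $\lfloor K^{1/2}\rfloor$ equal periods. Split the occasions of each period into disjoint runs of $R+1$, discarding any remainder. Let $V$ be the average over these runs of the squared $R$-th difference of the counts, divided by $\binom{2R}{R}$, and let $\bar C$ be the mean count in the period. On that period, $\hat p$ is the projection of $1-V/\bar C$ onto $[1/L,1]$. This is a differenced form of the classical binomial moment estimator. In the constant case, $V$ and $\bar C$ are computed once from the whole series.

*Turnover.* Put $b=\lfloor K/h\rfloor$, $B=(R+1)b$ and
$$w_k=\frac{(-1)^{\lfloor k/b\rfloor}}{b}\binom{R}{\lfloor k/b\rfloor}\quad(0\le k<B),\qquad v_k=\sum_{i=k}^{B-1}w_i,\qquad \kappa=\sum_{k=1}^Bv_k^2.$$
For every integer $l\ge0$ with $2l+2B\le K$, form one contrast from even occasions and one from odd occasions:
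$$W_l=\sum_kw_kC_{2l+2k},\qquad W'_l=\sum_kw_kC_{2l+2k+1}.$$
Their product carries no bias from detection errors. We estimate $NT(t)$ and $Nm(t)$ by
$$\hat T(t)=\frac1\kappa\sum_{l:\,t_{2l}\le t}\frac{W_lW'_l}{\hat p(t_{2l})^2},\qquad \hat M(t)=\frac{C_{\lfloor Kt\rfloor}}{\hat p(t)}.$$

*Population size, entry and exit.* Following (1), let $\hat A(t)=\{\hat T(t)+\hat M(0)+\hat M(t)\}/2$ and
$$\hat N=\hat A(1),\qquad \hat F=\frac{\hat A}{\hat N},\qquad \hat H=\frac{\hat A-\hat M}{\hat N},\qquad \hat\tau=\int_0^1(\hat F-\hat H).$$
The values of $\hat F$ and $\hat H$ are projected onto $[0,1]$. Any undefined estimate is set to $1$.

### 3.2 Accuracy

**Theorem 1.** *Let $s\ge0$ and $1\le K\le n^2$. Uniformly over $\Theta$ and $t\in[0,1]$,*
$$\mathbb E\min\{1,|\hat N/N-1|\}+\mathbb E|\hat F(t)-F(t)|+\mathbb E|\hat H(t)-H(t)|+\mathbb E|\hat\tau-\tau|\lesssim r.$$

The case $s=0$ shows that $K\gg n^{3/2}$ occasions suffice when the entry and exit densities are merely bounded. For $K\ge n^{4/(4s+1)}$ we have $h=K^{1/2}$, so the estimators do not involve $n$. For smaller $K$ they use only its order of magnitude.

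### 3.3 Example: heterogeneous detection

Suppose that each individual has a detectability $\rho\in[0,1]$, drawn from an unknown distribution independently of $(a,d)$, and is detected with probability $\rho\,p(t_j)$.

**Proposition 1.** *If $p(t)\,\mathbb E\rho\ge1/L$ for all $t$, then Theorem 1 holds for the same estimators, with $N$ in its first term replaced by $N^*=N(\mathbb E\rho)^2/\mathbb E\rho^2$.*

Entry, exit and mean LOS are thus estimated at the same rate whatever the distribution of $\rho$, while $\hat N$ estimates a lower bound for $N$.

## 4 Limits of count data

### 4.1 The number of sampling occasions

We say that $G$ has a *common exit hazard* if all individuals present at time $t$ leave at the same rate, whenever they entered. This is the continuous-time form of the independence assumption made in Section 5.2 of Diana et al. (2020).

**Theorem 2.** *Let $s>0$. Fix $t\in(0,1)$ and a constant detection probability $p\in[1/L,1)$, and let $\theta$ be any of $N/n$, $F(t)$, $H(t)$ and $\tau$. There is $c>0$ such that, for all large $n$ and all $1\le K\le cn^2$,*
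$$\inf_{\hat\theta}\ \sup_\Theta\ \mathbb P(|\hat\theta-\theta|\ge cr)\ge1/10,$$
*where the infimum is over all estimators. This remains true when the supremum is restricted to the given $p$ and to distributions $G$ with a common exit hazard.*

So $r$ is the minimax rate, and it is not improved by knowing $p$ or by assuming a common exit hazard. Since $3/(4s+2)<2$, the two theorems give the following threshold.

**Corollary 1.** *Let $s>0$ and let $n\to\infty$ with $K\le n^2$. Each of the four quantities in Theorem 2 can be estimated consistently, uniformly over $\Theta$, if and only if $K/n^{3/(4s+2)}\to\infty$.*

The threshold is $n^{1/2}$ for densities with one derivative and $n^{3/10}$ for densities with two.

### 4.2 The joint distribution of entry and exit

Take as reference measure $(\delta_0+\mathrm{Leb})\otimes(\mathrm{Leb}+\delta_\infty)$, restricted to $a<d$, where Leb is Lebesgue measure on $[0,1]$. We call $G$ *regular* if its density is bounded away from zero and infinity.

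**Theorem 3.** *Let $N\sim\mathrm{Poisson}(\omega)$. Let $G$ and $G'$ be regular, with the same margins $F,H$ and with densities $g,g'\ge g_0>0$. For every $\omega$, the total variation distance between the two laws of the whole path $\{N(t):0\le t\le1\}$ is at most $\|g-g'\|_{L^2}/g_0$.*

*Consequently, if a real functional of $G$ has an estimator based on CD that is consistent, as $\omega\to\infty$, at every regular $G$ with margins $F,H$, then the functional is constant on these distributions. This holds for any sampling occasions and detection probabilities.*

### 4.3 Example: Polya Tree models

Starting from a regular $G$, add to its density a small multiple of $f_1(a)f_2(d)$. Choose $f_1$ and $f_2$ bounded, supported in $(0,1/2)$ and $(1/2,1)$ respectively, with zero integrals and non-zero first moments. The margins are unchanged, but the variance of the LOS changes. By Theorem 3, no posterior distribution can be consistent for the LOS distribution at all regular $G$, whatever partition and prior are chosen.

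If a common exit hazard is imposed, as with a replicate PT, that hazard is $H'/m$, and the margins determine $G$. Every other distribution with those margins violates the assumption. Theorem 3 then shows that the assumption cannot be tested consistently from one series of counts.

## 5 Conclusion

A sufficiently frequent series of counts determines the size of an open population and its entry and exit distributions, at the exact rate (2). It does not determine how entries are paired with exits. Marking is therefore not necessary in principle for the former, while the latter requires further data or assumptions.

The rate also quantifies the concern of Barker et al. (2018). Even in the favourable regime, halving the error takes sixteen times as many occasions. The positive results are thus most relevant to automated surveys, such as time-lapse photography.

Our estimators rely on independent individuals and on detection varying smoothly in time. Movement in flocks, double counting and erratic changes in detection are not covered. We have not found the optimal constants, nor shown that any particular PT posterior attains the rate.

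# Supplementary material

## S1 Proof of Theorem 1

The losses are bounded, so we may assume that $r$ is below a small constant. Then $r=h^{3/2}/K$, both $K$ and $b\asymp K/h\ge K^{1/3}$ are large, and
$$n^{-1/2},\,h^{-1/2}\le K^{-1/4}\le r,\qquad nh^{-2s-1}\le r,\qquad h^{1/2}/b\lesssim r.\tag{3}$$
Sobolev spaces of order at least one on $[0,1]$ are algebras and embed in $C^{1/2}$. Hence $\|pm\|_{s+1}\lesssim1$ and $|p(u)-p(v)|\lesssim|u-v|^{1/2}$.

### S1.1 Moments of contrasts

In this subsection $h,b\ge1$ are arbitrary. A *window at scale $(h,b)$* consists of an interval $I_l=(t_j,t_{j'}]$ of length $\lesssim1/h$ and two weight vectors, possibly equal, on the occasions in its closure. Each vector annihilates polynomials of degree less than $R$, has absolute sum $\lesssim1$, and has sum of squares $\lesssim1/b$. Windows are *disjoint* if their intervals are disjoint and they use disjoint sets of occasions.

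For one individual, let $y_j$ indicate that it is present and detected at $t_j$. Applying the two weight vectors to $(y_j)$ gives $U_l,U'_l$, and applying them to $(C_j)$ gives $W_l,W'_l$. Let $u_l=\mathbb E(U_l\mid a,d)$, $\mu_l=\mathbb EU_l$ and $\bar U_l=U_l-\mu_l$, and similarly with primes. Since individuals are independent,
$$\mathbb EW_lW'_l=N\,\mathbb EU_lU'_l+N(N-1)\mu_l\mu'_l.\tag{4}$$

Let $e_l$ be the largest absolute value obtained by applying either weight vector to $p$ or to $pm$. The Bramble–Hilbert lemma (Dupont and Scott, 1980), with Sobolev embedding and scaling, states that
$$\inf_{\deg P<R}\ \sup_I|f-P|\lesssim|I|^{s+1/2}\,|f|_{s+1,I},$$
where $|f|_{s+1,I}$ is the Sobolev seminorm on the interval $I$. Squared seminorms on disjoint intervals sum to at most the squared seminorm on $[0,1]$. Also, an individual with $a,d\notin I_l$ is present on all or none of the occasions of the window. For disjoint windows we therefore have
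$$\sum_le_l^2\lesssim h^{-2s-1}\le h^{-1},\qquad |\mu_l|\le e_l,\qquad |u_l|\lesssim e_l+1(a\in I_l)+1(d\in I_l),\tag{5}$$
and the same bounds hold with primes.

**Lemma 1.** *Let $\gamma=1/h+1/b$. For $k$ disjoint windows and constants $|c_l|\lesssim1$,*
$$\mathrm{Var}\Big(\sum_lc_lW_lW'_l\Big)\lesssim kn^2\gamma^2+n^3\gamma\sum_le_l^2+n\,\mathbb E\Big(\sum_lc_l\bar U_l\bar U'_l\Big)^2.$$

*Proof.* Given $(a,d)$, the $U_l$ are independent with variances $\lesssim1/b$. By (A1), the events $a\in I_l$ and $d\in I_l$ have probability $\lesssim1/h$. Hence (5) and Cauchy–Schwarz give $\mathbb E(\sum x_lU_l)^2\lesssim\gamma\sum x_l^2$ for all real $x_l$. The covariance matrices $\Gamma$ of $(U_l)$ and $\Gamma'$ of $(U'_l)$ thus have operator norms $\lesssim\gamma$.

Write $W_l=N\mu_l+\sum_{i=1}^N\bar U_l^{(i)}$, where $i$ indexes individuals, and expand the products. The linear terms have variance $\lesssim n^3\gamma\sum e_l^2$. The quadratic terms involving the same individual twice give the last term of the bound. Those involving two different individuals form a degenerate U-statistic, with variance at most
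$$2N^2\sum_{l,l'}c_lc_{l'}\Gamma_{ll'}\Gamma'_{ll'}\lesssim n^2\|\Gamma\|_{\rm F}\|\Gamma'\|_{\rm F}\lesssim kn^2\gamma^2.\qquad\square$$

### S1.2 The detection probability

Consider period $i$ in the time-dependent case. Let $p_i$ be the value of $p$ at its left end and $m_i$ the average of $m$ over it. Its $k\asymp K^{1/2}$ runs are disjoint windows at scale $(K,1)$, with both weight vectors equal to the $R$-th difference. For the run starting at $t_j$,
$$\mathbb EU_l^2=\mathbb Eu_l^2+\sum_{j'=0}^R\binom{R}{j'}^2\{mp(1-p)\}(t_{j+j'}),\qquad \mathbb Eu_l^2\lesssim1/K.$$
Since $h\le K$, (3) and (5) give $n\sum e_l^2\lesssim nK^{-2s-1}\le1$. It follows from (4) that
$$\mathbb EV=Nm_ip_i(1-p_i)+O(nK^{-1/4}),\qquad \mathbb E\bar C=Nm_ip_i+O(nK^{-1/4}).$$

The $U_l$ are bounded, so Lemma 1 gives $\mathrm{Var}\,V\lesssim n^2/k+n\lesssim n^2K^{-1/2}$. Moreover $\mathrm{Var}\,\bar C\le N$. Because $m_ip_i\ge L^{-2}$ and $\hat p$ is bounded, its value $\hat p_i$ on the period satisfies
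$$n|\hat p_i-p_i|\lesssim|V-Nm_ip_i(1-p_i)|+|\bar C-Nm_ip_i|.$$
Therefore
$$\mathbb E(\hat p_i-p_i)^2\lesssim K^{-1/2}.\tag{6}$$

In the constant case the same calculation applies to the whole series, with $k\asymp K$ and $\tau$ in place of $m_i$. So (6) again holds on every period. As $C_j\sim\text{Binomial}\{N,(pm)(t_j)\}$, in both cases we obtain
$$\mathbb E|\hat M(t)-Nm(t)|\lesssim nK^{-1/4}\le nr.\tag{7}$$

### S1.3 Turnover

The contrasts of Section 3.1 are windows at scale $(h,b)$, with $I_l=(t_{2l},t_{2l+2B}]$. Sort them into $B$ classes according to $l$ modulo $B$. Each class consists of $\lesssim h$ disjoint windows.

The $v_k$ are bounded and $v_k=-k/b$ for $k\le b$, so $\kappa\asymp B$. A bound for a sum over each class therefore gives the same bound for $\kappa^{-1}$ times the sum over all $l$. Below, all sums are restricted to $t_{2l}\le t$, and $i(l)$ is the period containing $t_{2l}$.

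*Random error.* Given $(a,d)$, all the $U_l$ and $U'_l$ in a class are independent, because they use different occasions. Take any $k\ge1$ windows of the class. By (5), the conditional mean of $\sum c_l\bar U_l\bar U'_l$ has absolute value
$$\lesssim h^{-1}+1\Big(a\in\bigcup I_l\Big)+1\Big(d\in\bigcup I_l\Big),$$
and so has second moment $\lesssim k/h$. The conditional variance has expectation $\lesssim k\{1/(hb)+1/b^2\}\le k\gamma^2$. Lemma 1 now gives
$$\mathrm{Var}\Big(\sum c_lW_lW'_l\Big)\lesssim\sum_l\big(n^2\gamma^2+n/h+n^3\gamma e_l^2\big).\tag{8}$$
The right side is additive over windows. By (3) and (5), its total over a class is $\lesssim n^2r^2$.

Let $Z_i$ be the sum of $W_lW'_l-\mathbb EW_lW'_l$ over the windows of the class with $i(l)=i$. By (8), both $\mathrm{Var}(\sum_ip_i^{-2}Z_i)$ and $\sum_i\mathbb EZ_i^2$ are $\lesssim n^2r^2$. There are at most $K^{1/2}$ periods, so (6) gives $\sum_i\mathbb E(\hat p_i^{-2}-p_i^{-2})^2\lesssim1$. By Cauchy–Schwarz,
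$$\mathbb E\Big|\sum_i\hat p_i^{-2}Z_i\Big|\le\mathbb E\Big|\sum_ip_i^{-2}Z_i\Big|+\mathbb E\sum_i|\hat p_i^{-2}-p_i^{-2}|\,|Z_i|\lesssim nr.\tag{9}$$

*Expectation.* Let $J_j=(t_{2j-2},t_{2j}]$, so that $I_l$ is the union of $J_{l+1},\dots,J_{l+B}$, and let $T(J)$ be the increment of $T$ over $J$. On window $l$ we have $p=p_{i(l)}+O(K^{-1/4})$. There are four kinds of individual.

- If $a\in J_{l+k}\subset I_l$ and $d\notin I_l$, then $u_l$ and $u'_l$ both equal $p_{i(l)}v_k+O(K^{-1/4}+1/b)$.
- If $d\in J_{l+k}\subset I_l$ and $a\notin I_l$, the same holds with $-v_k$, since the weights sum to zero.
- The event $a,d\in I_l$ has probability $\lesssim h^{-3/2}$, by (A1).
- If $a,d\notin I_l$, then $|u_lu'_l|\le e_l^2$.

Conditional independence gives $\mathbb EU_lU'_l=\mathbb Eu_lu'_l$. Hence, by (3) and (4),
$$\mathbb EW_lW'_l=Np_{i(l)}^2\sum_{k=1}^Bv_k^2\,T(J_{l+k})+O(nr/h+n^2e_l^2).\tag{10}$$
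The remainders sum to $O(nr)$ over each class.

By (6), $\mathbb E|p_i^2/\hat p_i^2-1|\lesssim r$. Combining this with (9) and (10),
$$\mathbb E\Big|\hat T(t)-\frac N\kappa\sum_l\sum_{k=1}^Bv_k^2\,T(J_{l+k})\Big|\lesssim nr.$$
The coefficient of $NT(J_j)$ in this expression lies in $[0,1]$. By the definition of $\kappa$, it equals $1(J_j\subset[0,t])$ unless $J_j$ is within $O(1/h)$ of $0$, $t$ or $1$. Since $T$ is Lipschitz,
$$\mathbb E|\hat T(t)-NT(t)|\lesssim nr.$$

Together with (1) and (7), this gives $\mathbb E|\hat A(t)-NF(t)|\lesssim nr$. As $F(1)=1$, we get $\mathbb E|\hat N-N|\lesssim nr$. Finally, considering $\hat N\ge N/2$ and $\hat N<N/2$ separately,
$$n|\hat F(t)-F(t)|\lesssim|\hat A(t)-NF(t)|+|\hat N-N|.$$
The same argument applies to $\hat H$, and integration over $t$ gives the bound for $\hat\tau$. $\square$

## S2 Proof of Proposition 1

Put $p^*=p\,\mathbb E\rho^2/\mathbb E\rho$. Then $1/L\le p^*\le1$, $\|p^*\|_{s+1}\le L$ and $N/L\le N^*\le N$. For $j<k$,
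$$N\mathbb Ey_j=N\mathbb Ey_j^2=N^*p^*(t_j)m(t_j),\qquad N\mathbb Ey_jy_k=N^*p^*(t_j)p^*(t_k)\,G(a\le t_j,\ d>t_k).$$
So $\mathbb EC_j$ and the term $N\mathbb EU_lU'_l$ in (4) are given by the formulae of the homogeneous model with parameters $(N^*,G,p^*)$.

The other term in (4) and the variances in Section S1 were bounded using only (5) and the conditional independence of detections. Both remain valid on conditioning on $(a,d,\rho)$, since $\rho\le1$. The proof of Theorem 1 therefore applies with $(N^*,p^*)$ as the targets. $\square$

## S3 Proof of Theorem 2

In this section $h$ is an integer, chosen below, with $K^{1/2}\le h\le n^2$. Constants may depend on $p$ and on the point $t$ in the theorem.

### S3.1 A family of populations

Let $\psi$ be a smooth probability density supported in $[0,2]$ whose integer translates sum to one. For $i=1,\dots,h+1$, put $\psi_i(x)=h\psi(hx-i+2)$. Then $\sum_i\psi_i\le h$, with equality on $[0,1]$.

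Let $\delta=1/600$, $\zeta=\delta n/h$ and $\mathcal Z=[\zeta/2,3\zeta]^{2h+2}$. For $z=(\xi_i,\eta_i)_i\in\mathcal Z$, define
$$\lambda=\sum_i\xi_i\psi_i,\qquad \nu=\sum_i\eta_i\psi_i,\qquad M(x)=n+\int_{-1}^x(\lambda-\nu).$$
Both $\lambda$ and $\nu$ are at most $3\delta n$ and have integrals at most $n/100$. In particular $|M-n|\le n/100$.

Start at time $-1$ with $N_0\sim\text{Poisson}(n)$ individuals. Let others enter according to a Poisson process of rate $\lambda$, and give every individual the exit hazard $\nu/M$. The number present at time $x$ is then $\text{Poisson}\{M(x)\}$.

The individuals present at some time in $[0,1]$ follow the model of Section 2.1, with $N\sim\text{Poisson}(\omega)$ and a common exit hazard, where
$$\omega=M(0)+\int_0^1\lambda,\qquad \omega F(x)=M(0)+\int_0^x\lambda,\qquad \omega H(x)=\int_0^x\nu,\qquad \omega m=M.\tag{11}$$
The densities $F',H'$ and the hazard are at most $1/100$, and $m\ge1/2$. Hence (A1) and both versions of (A3) hold, and $n/L\le N\le Ln$ with probability $1-o(1)$.

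We also have
$$\|\lambda-\nu\|_s^2\lesssim h^{2s+1}\sum_i(\xi_i-\eta_i)^2.$$
For integer $s$ this follows from the bounded overlap of the supports, and for other $s$ by interpolation. So there is $c_0>0$ such that (A2) holds whenever
$$h^{2s+1}\sum_i(\xi_i-\eta_i)^2\le c_0n^2.\tag{12}$$

Let $P_z$ be the law of the counts in this population. Let $Q_z$ be their law when $N(t_j)$ is replaced by the positive part of
$$X_j=N_0+A(t_j)-D(t_j),$$
where $A$ and $D$ are Poisson processes of rates $\lambda$ and $\nu$, started at time $-1$ and independent of each other and of $N_0$.

The two latent processes differ only in their exit intensities, which are $\nu(x)N(x)/M(x)$ and $\nu(x)$. The Kullback–Leibler divergence of the first from the second is $\int\nu(x)\,\mathbb Ef\{N(x)/M(x)\}\,dx$, where $f(y)=y\log y-y+1\le(y-1)^2$. It is thus at most $\int\nu/M\le1/50$. By Pinsker's inequality,
$$\mathrm{TV}(P_z,Q_z)\le1/10.\tag{13}$$

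### S3.2 Adding one entry and one exit

Fix a test $\phi$ of the counts, with values in $[0,1]$, and let $\Phi(z)$ be its expectation under $Q_z$. Define
$$\Lambda_i=\partial_{\xi_i}+\partial_{\eta_i}+\partial_{\xi_i}\partial_{\eta_i},\qquad J=K/h+1\le2n.$$

**Lemma 2.** *Uniformly in $\phi$ and $z\in\mathcal Z$,*
$$\Big|\sum_i\partial_{\xi_i}\partial_{\eta_i}\Phi\Big|\lesssim\frac{h^{3/2}}n,\qquad \Big|\sum_i\Lambda_i\Phi\Big|\lesssim\frac{h^{1/2}J}n.$$

*Proof.* Generate $A$ and $D$ by drawing $A_i\sim\text{Poisson}(\xi_i)$ entries and $D_i\sim\text{Poisson}(\eta_i)$ exits from each density $\psi_i$. Differentiating the Poisson probabilities gives
$$\partial_{\xi_i}\partial_{\eta_i}\Phi=\mathbb E\{\phi\cdot(A_i/\xi_i-1)(D_i/\eta_i-1)\}.$$
The products multiplying $\phi$ are independent over $i$, with mean zero and variance at most $4/\zeta^2$. This proves the first bound.

For the second, let $\Psi(x)=\mathbb E(\phi\mid X=x)$, and let $\mathbf 1_a$ be the vector with entries $1(a\le t_j)$. Draw $a$ and $d$ independently from $\psi_i$. Differentiating in a Poisson mean amounts to adding a point, so
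$$(1+\partial_{\xi_i})\Phi=\mathbb E\Psi(X+\mathbf 1_a),\qquad (1+\partial_{\eta_i})\Phi=\mathbb E\Psi(X-\mathbf 1_d).$$
In particular the first derivatives of $\Phi$ are bounded by one. Applying both operations gives the identity
$$\Lambda_i\Phi=\mathbb E\{\Psi(X+\Delta)-\Psi(X)\},\qquad \Delta=\mathbf 1_a-\mathbf 1_d.\tag{14}$$
Each $\Delta_j$ is symmetrically distributed on $\{-1,0,1\}$. It vanishes unless $t_j$ lies in the support of $\psi_i$, which contains at most $2J$ occasions.

The event $\min_jX_j<n/2$ has probability exponentially small in $n$, so its contribution to the sum of (14) over $i$ is $O(1/n)$. We may therefore condition on $X=x$ with all $x_j\ge n/2$.

Write $k=x_j$, $q=1-p$ and $Y=k-C_j\sim\text{Binomial}(k,q)$. Relative to $\text{Binomial}(k,p)$, let $1+\ell_j^{-1}$ be the density of $\text{Binomial}(k-1,p)$. Let $1+\ell_j^{+1}$ be the density of $\text{Binomial}(k+1,p)$ conditioned to be at most $k$, and put $\ell_j^0=0$. Here the superscripts are labels. Explicitly,
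$$\ell_j^{-1}=\frac Y{kq}-1,\qquad 1+\ell_j^{+1}=\frac1{(1-p^{k+1})(1+u)},\qquad u=\frac{Y+1}{(k+1)q}-1.$$

We have $|u-\ell_j^{-1}|\le1/(kq)$ and $1/(1+u)=1-u+u^2/(1+u)$. The last term has $L^2$ norm $\lesssim1/k$. Indeed, $\mathbb Eu^4\lesssim k^{-2}$ and $1+u\ge1/2$ when $Y\ge kq/2$, while the complementary event has exponentially small probability and on it the term is $O(k)$. Hence
$$\mathbb E(\ell_j^{\pm1})^2\lesssim1/n,\qquad \mathbb E(\ell_j^{+1}+\ell_j^{-1})^2\lesssim1/n^2.\tag{15}$$

Given $X=x$, the right side of (14) equals $\mathbb E(\phi S_i)+O(Kp^{n/2})$, where
$$S_i=\mathbb E_\Delta\prod_j\{1+\ell_j^{\Delta_j}(C_j)\}-1.$$
Let $\Delta'$ be an independent copy of $\Delta$, and let $\alpha_j$ be the expectation over $C_j$ of $\ell_j^{\Delta_j}\ell_j^{\Delta'_j}$. By (15), $|\alpha_j|\lesssim1/n$. By (15) and the symmetry of $\Delta_j$,
$$\mathbb E\alpha_j=\mathbb P(\Delta_j=1)^2\,\mathbb E(\ell_j^{+1}+\ell_j^{-1})^2\lesssim1/n^2.$$
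The counts are conditionally independent and $J\le2n$. Separating the linear terms of the product from the rest gives
$$\mathbb ES_i^2=\mathbb E\prod_j(1+\alpha_j)-1\lesssim J/n^2+J^2/n^2\lesssim J^2/n^2.$$

The $S_i$ have mean zero, and $S_i$ and $S_{i'}$ are independent when $|i-i'|>2$. Thus $\mathbb E(\sum_iS_i)^2\lesssim hJ^2/n^2$, and the second bound follows by Cauchy–Schwarz. $\square$

### S3.3 Two prior distributions

Let $\mathcal Z'=[3\zeta/4,5\zeta/2]^{2h+2}$. Take a product of smooth cut-offs $\chi$, with values in $[0,1]$, equal to one on $\mathcal Z'$ and supported inside $\mathcal Z$. Its first and second derivatives can be taken to be $\lesssim1+\zeta^{-2}$. Extend $\chi\Phi$ by zero outside $\mathcal Z$.

For a small constant $c_1$, we construct $\varepsilon\asymp c_1r$ and random vectors $z(u)$, $0\le u\le1$, whose coordinates have mean $\zeta(1+\varepsilon u)$. For large $n$ and every test they will satisfy
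$$|\mathbb E(\chi\Phi)\{z(1)\}-\mathbb E(\chi\Phi)\{z(0)\}|\le1/2.\tag{16}$$

*Case 1: $(nK)^{2/(4s+5)}\le K^{1/2}$.* Here $r=K^{-1/4}$. Take $h=\lceil K^{1/2}\rceil$ and $\varepsilon=c_1h^{-1/2}$, and set every coordinate of $z(u)$ equal to $\zeta(1+\varepsilon u)$. Then $z(u)\in\mathcal Z'$ and (12) holds. Since $J\le2h$, the two bounds of Lemma 2 give
$$\Big|\frac d{du}\Phi\{z(u)\}\Big|=\varepsilon\zeta\Big|\sum_i(\Lambda_i-\partial_{\xi_i}\partial_{\eta_i})\Phi\Big|\lesssim\varepsilon h^{1/2}=c_1.$$
This proves (16) for small $c_1$.

*Case 2: $(nK)^{2/(4s+5)}>K^{1/2}$.* Take
$$h=\big\lceil\max\{(nK)^{2/(4s+5)},n^{1/(2s+1)}\}\big\rceil,\qquad \varepsilon=c_1nh^{-2s-1}\asymp c_1r,\qquad \sigma^2=\varepsilon\zeta.$$
Let the pairs $(\xi_i,\eta_i)$ in $z(u)$ be independent bivariate normal vectors, with means $\zeta+u\sigma^2$, variances $\sigma^2$ and covariance $u\sigma^2$. As $u$ increases, random variation in net entry is exchanged for additional turnover.

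Each mean and each within-pair covariance has derivative $\sigma^2$ in $u$. Gaussian integration by parts therefore gives, for smooth compactly supported $f$,
$$\frac d{du}\mathbb Ef\{z(u)\}=\sigma^2\,\mathbb E\sum_i\Lambda_if\{z(u)\}.$$

We have $\zeta^2/\sigma^2=\delta h^{2s}/c_1$ and $h\ge n^{1/(2s+1)}$. As $s>0$, the probability that $z(u)\notin\mathcal Z'$ decays faster than any power of $n$, uniformly in $u$. The difference $\sum_i\Lambda_i(\chi\Phi)-\chi\sum_i\Lambda_i\Phi$ vanishes on $\mathcal Z'$ and is bounded by a power of $n$.

Taking $f=\chi\Phi$ and using Lemma 2, the left side of (16) is
$$\lesssim\frac{\sigma^2h^{1/2}J}{n}+o(1)\le\varepsilon(Kh^{-3/2}+h^{-1/2})+o(1)\le2c_1+o(1).$$
The last step uses $h^{2s+5/2}\ge nK$. This proves (16) for small $c_1$.

The left side of (12) has expectation at most $2(h+1)h^{2s+1}\sigma^2\le4c_1\delta n^2$. After reducing $c_1$, Markov's inequality shows that (12) holds with probability at least $0.99$.

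### S3.4 Reduction to testing

Fix $c_1$ as above. For $u\in\{0,1\}$, draw $z(u)$ and, when it lies in $\mathcal Z$, draw the population of Section S3.1. Put $\beta_u=\delta(1+\varepsilon u)$.

By (11), the quantities $\omega$, $\omega F(t)$, $\omega H(t)$ and $\omega\tau$ are affine in $z$ with bounded coefficients. Their variances are zero in Case 1 and $\lesssim h\sigma^2\le n$ in Case 2. Also $N-\omega=O_P(n^{1/2})$. Hence, uniformly in $K$,
$$\big(N/n,\ F(t),\ H(t),\ \tau\big)=\Big(1+\beta_u,\ \frac{1+\beta_ut}{1+\beta_u},\ \frac{\beta_ut}{1+\beta_u},\ \frac1{1+\beta_u}\Big)+O_P(n^{-1/2}).$$

Let $\theta_u$ be the coordinate of the leading vector that corresponds to $\theta$. Since $0<t<1$, we have $|\theta_1-\theta_0|\ge4c_2r$ for some $c_2>0$. If $K\le cn^2$, then $r\ge c^{-1/4}n^{-1/2}$. We can therefore choose $c\le c_2$ so small that $|\theta-\theta_u|\le c_2r$ with probability at least $0.99-o(1)$.

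Suppose that some estimator has $\mathbb P(|\hat\theta-\theta|\ge cr)<1/10$ throughout the restricted class in the theorem. Let $\phi$ indicate that $\hat\theta$ is closer to $\theta_1$ than to $\theta_0$. Under either prior, with data from $P_z$, this test errs with probability at most $0.1+0.01+0.01+o(1)$. The three terms account for the estimator, a failure of (12), and the deviation of $\theta$ from $\theta_u$.

By (13), the error with data from $Q_z$ is at most $0.22+o(1)$. Since $\chi\{z(u)\}=1$ with probability $1-o(1)$, the left side of (16) is then at least $0.56-o(1)$, a contradiction. $\square$

## S4 Proof of Theorem 3

For a bounded function $f$ of a Poisson process with finite intensity measure $\pi$, let $D_xf$ be the change in $f$ on adding the point $x$. The Fock space identity (Last and Penrose, 2017, Chapter 18) states that
$$\mathrm{Var}\,f=\sum_{k\ge1}\frac1{k!}\int(\mathbb ED_{x_1}\cdots D_{x_k}f)^2\,d\pi^k.\tag{17}$$

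Put $G_u=G+u(G'-G)$, and let $\mathbb E_u$ denote expectation under the intensity $\omega G_u$. Let $\phi$ be a measurable function of integer-valued paths with $|\phi|\le1$. Differentiating the Poisson mixture over $N$ term by term gives
$$\frac d{du}\mathbb E_u\phi\{N(\cdot)\}=\omega\int\mathbb E_u\phi\{N(\cdot)+1_{[a,d)}\}\,d(G'-G)(a,d).\tag{18}$$

On $[0,1]$ we have $1_{[a,d)}=1_{[a,\infty)}+1_{[0,d)}-1$. Let $f=\phi\{N(\cdot)-1\}$. The integrand in (18) is then the expectation of $f$ after adding the two individuals $(a,\infty)$ and $(0,d)$.

Functions of $a$ alone or of $d$ alone integrate to zero against $G'-G$, because the margins agree. We may therefore replace the integrand by
$$k_u(a,d)=\mathbb E_uD_{(a,\infty)}D_{(0,d)}f.$$

Keep only the second term of (17), and restrict its integral to pairs of points of the form $(a,\infty),(0,d)$. Since $G_u$ has density at least $g_0$, this gives
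$$\omega^2g_0^2\|k_u\|_{L^2}^2\le2.$$
By Cauchy–Schwarz, (18) has absolute value at most $\sqrt2\,\|g-g'\|_{L^2}/g_0$. Integrating over $u$ and taking half the supremum over $\phi$ proves the total variation bound.

The counts are generated from the path by a mechanism that does not involve $G$, so the bound also applies to them. Every $G_u$ is regular with margins $F,H$. Divide $[0,1]$ into finitely many steps so small that the laws of the data at consecutive values of $u$ are within total variation distance $1/2$ for every $\omega$. An estimator cannot converge in probability to different limits under two such sequences of laws. A consistently estimable functional therefore takes the same value at consecutive steps, and hence at $G$ and $G'$. $\square$
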